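\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1.} }

\begin{document}
\title{Eventual log-concavity of two-dimensional viscous vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a planar Navier--Stokes flow starting from nonnegative, compactly supported vorticity merges into a single vortex in finite time: its vorticity becomes strictly log-concave in the whole plane. The initial vorticity may be a measure, and the waiting time is at most polynomial in the Reynolds number. For sign-changing data with positive circulation, log-concavity holds in a disc whose radius grows linearly in time.
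\end{abstract}

\section{Introduction}
Let $\omega$ be the vorticity of a viscous incompressible flow in the plane, so that
\begin{equation}\label{NS}
\partial_t\omega+u\cdot\nabla\omega=\nu\Delta\omega,\quad u=K*\omega\quad\mbox{in }\R^2\times(0,\infty),\qquad \omega(\cdot,0)=\mu,
\end{equation}
where $\nu>0$ and $K(x)=x^\perp/(2\pi|x|^2)$. We write ${\mathcal M}$ for the class of compactly supported finite signed measures $\mu$ with $\Gamma:=\mu(\R^2)>0$, and ${\mathcal M}_+$ for its nonnegative members. These classes contain point vortices, vortex patches and vortex sheets. Problem \eqref{NS} has exactly one solution in $C((0,\infty);L^1\cap L^\infty)$ which is bounded in $L^1$ and tends weakly to $\mu$ as $t\to0$ (see \cite{GMO} for existence and \cite{GG} for uniqueness). The center of vorticity is conserved. We take it as the origin and fix $R>0$ such that
\begin{equation}\label{center}
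\int_{\R^2}x\,d\mu(x)=0,\qquad {\rm supp}\,\mu\subset\overline{B(0,R)}.
\end{equation}
Gallay and Wayne \cite[Theorem~1.2]{GW} proved that every solution with integrable vorticity approaches the Oseen vortex:
\begin{equation}\label{GW}
\lim_{t\to\infty}\|\omega(t)-\Omega(t)\|_{L^1}=0,\qquad \Omega(x,t):=\frac{\Gamma}{4\pi\nu t}e^{-\frac{|x|^2}{4\nu t}}.
\end{equation}

In numerical work, the merger of vortices is followed through the critical points of $\omega$ (see e.g., \cite{ASHB,DHA}). Convergence to $\Omega$, even with derivatives and at an algebraic rate, does not show that this process ever ends, because the error bound exceeds $\Omega$ outside a disc of radius $O(\sqrt{t\log t})$. This leads to the following question.
\begin{itemize}
\item[(Q)] Let $\mu\in{\mathcal M}_+$. Does $\omega$ have a single critical point and convex level curves after a finite time? Is it even log-concave? How long does this take?
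\end{itemize}
To our knowledge, (Q) has been open even for two point vortices. In this paper we answer it affirmatively at every Reynolds number $\Gamma/\nu$, with a bound on the waiting time.

\subsection{Log-concavity and the Oseen vortex}
For the heat equation and a probability measure $\mu$, differentiation of the Gaussian kernel gives
\begin{equation}\label{heat}
\nabla\log e^{t\Delta}\mu=\frac{-x+{\rm E}\,Y}{2t},\qquad
\nabla^2\log e^{t\Delta}\mu=-\frac{I}{2t}+\frac{{\rm Cov}\,Y}{4t^2},
\end{equation}
where the law of $Y$ is proportional to $e^{-|x-y|^2/4t}d\mu(y)$. Compact support therefore implies eventual log-concavity (see \cite[Theorem~5.1]{LV} and \cite[Lemma~2.8]{I}). Eventual concavity is also known for the porous medium equation \cite{LV}, the $p$-Laplace evolution \cite{LPV} and the Fisher--KPP equation \cite{LZ}. These equations are local and obey a comparison principle. Equation \eqref{NS} has neither property, and its drift does not become small in self-similar variables.

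We recall the pointwise estimates available for \eqref{NS}.
\begin{itemize}
\item[(a)] Osada \cite{O} obtained two-sided Gaussian bounds with different exponents on the two sides. Carlen and Loss \cite{CL} obtained an upper bound with the kernel $e^{-\beta|x-y|^2/4\nu t}$ for every $\beta<1$.
\item[(b)] Feng and Wang \cite{FW} proved Li--Yau and Hamilton type estimates for smooth positive data. Their bound on $\nabla^2\log\omega$ grows quadratically in $x$.
\item[(c)] The closest work is that of Monmarch\'e, Ren and Wang \cite{MRW}. They proved time-uniform global gradient and Hessian estimates for the logarithm of the ratio of the solution to a Gaussian. They treat the equation with quadratic confinement, which is \eqref{NS} in self-similar variables (see also \cite{RS}). Such estimates start from positive data whose ratio to the Gaussian is already controlled, and we claim no novelty for that class.
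\item[(d)] Gallay and Rodrigues \cite{GR} quantified \eqref{GW} in terms of the Reynolds number. This concerns the $L^1$ distance and gives no control of $\log\omega$.
\end{itemize}

\subsection{Main results in the class ${\mathcal M}_+$}
Our first result says that the bounds implied by \eqref{heat} survive the Navier--Stokes nonlinearity at all points and all times, up to a polynomial factor in the Reynolds number.

\begin{theorem}\label{T1}
There exist absolute constants $C_0,m_0\ge1$ with the following property. Let $\mu\in{\mathcal M}_+$ satisfy \eqref{center}, and set $A:=C_0(1+\Gamma/\nu)^{m_0}$. Then, for all $(x,t)\in\R^2\times(0,\infty)$,
\begin{align}
\left|\log\frac{\omega(x,t)}{\Omega(x,t)}\right|&\le \frac{AR(R+|x|)}{\nu t},\label{E0}\\
\left|\nabla\log\omega(x,t)+\frac{x}{2\nu t}\right|&\le\frac{AR}{\nu t},\label{E1}\\
\left|\nabla^2\log\omega(x,t)+\frac{I}{2\nu t}\right|&\le\frac{AR^2}{(\nu t)^2}.\label{E2}
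\end{align}
\end{theorem}

Estimate \eqref{E0} is a two-sided Gaussian bound with the exact exponent $1/4$. Estimate \eqref{E2} answers question (Q).

\begin{corollary}\label{C1}
Under the assumptions of Theorem~{\rm\ref{T1}}, and after enlarging $C_0$ and $m_0$, the following hold.
\begin{itemize}
\item[{\rm(1)}] If $\nu t\ge4AR^2$, then $\nabla^2\log\omega\le-I/(4\nu t)$ in $\R^2$. The function $\omega(\cdot,t)$ has exactly one critical point $x(t)$, which is a nondegenerate maximum, and $|x(t)|\le AR^2/\sqrt{\nu t}$. Every other point lies on a closed level curve of positive curvature.
\item[{\rm(2)}] If $1/2<\beta\le1$, $(2\beta-1)\nu t\ge4AR^2$ and $a\ge\max\omega(\cdot,t)$, then $(\log(a/\omega(\cdot,t)))^\beta$ is convex in $\R^2$.
\end{itemize}
\end{corollary}

\begin{remark}\label{R1}{\rm
For radial data the nonlinear term vanishes and $\omega=e^{\nu t\Delta}\mu$. This gives examples for (1) and (2) below.
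\begin{itemize}
\item[(1)] Let $\mu$ be uniform on the circle $|x|=R$. Then $\omega/\Omega=e^{-R^2/4\nu t}I_0(R|x|/2\nu t)$, where $I_0$ is the modified Bessel function. The left side of \eqref{E1} tends to $R/2\nu t$ as $|x|\to\infty$, and the matrix in \eqref{E2} equals $R^2I/8(\nu t)^2$ at $x=0$. Thus the dependence on $R$ and $t$ is optimal, and log-concavity fails for $\nu t<R^2/4$ at every Reynolds number.
\item[(2)] Some localization is necessary. For the data $(1+|x|^2)^{-k}$ with $k>1$, the solution has polynomial tails and is never log-concave.
\item[(3)] Corollary~\ref{C1}~(2) is the $\beta$-log-concavity studied for the heat flow in \cite{IST,I}. It fails for $\beta<1/2$ already when $\omega=\Omega$.
\item[(4)] We have not optimized $m_0$, and we do not know whether $A$ can be taken independent of $\Gamma/\nu$.
\end{itemize}}
\end{remark}

\subsection{Main result in the class ${\mathcal M}$}
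For sign-changing data, negative vorticity and secondary extrema are expelled to distances of order $t$.

\begin{theorem}\label{T2}
Let $\mu\in{\mathcal M}$ satisfy \eqref{center}. There exist $c,T>0$, depending on $\mu$ and $\nu$, such that for $t\ge T$
$$
\omega>0\ \mbox{ and }\ \nabla^2\log\omega\le-\frac{I}{4\nu t}\quad\mbox{if }|x|\le ct,\qquad
|\omega|\le e^{-c^2t/8\nu}\quad\mbox{if }|x|\ge ct.
$$
In particular, $\{\omega(\cdot,t)>\lambda\}$ is convex for every $\lambda\ge e^{-c^2t/8\nu}$.
\end{theorem}

The linear growth of the radius is optimal. Indeed, let $\nu=1$ and $\mu=2\delta_0-\sigma$, where $\sigma$ is the uniform probability measure on the unit circle. Then $\omega/\Omega=2-e^{-1/4t}I_0(|x|/2t)$, which is negative for $t\ge1$ and $|x|\ge Ct$.

\medskip
Let us describe the proofs. For $\nu=1$ we study
$$
P:=t\nabla\log\omega+x/2,
$$
which replaces the mean ${\rm E}\,Y/2$ in \eqref{heat}. There are three difficulties. First, one has to control $P$ uniformly in $x$ although the data vanish on an open set and the drift is singular at $t=0$. We combine a Hamilton type estimate near the support with a maximum principle far from it (Proposition~\ref{P1}). Second, the shear is strong in a self-similar disc whose radius is a power of the Reynolds number. The Gaussian is exponentially small at the edge of this disc, so an $L^1$ or $L^2$ estimate would lead to an exponential waiting time. We avoid this loss by hypercontractivity, which the azimuthal part of the velocity does not affect. Third, outside this disc the damping in the equations for the derivatives is exactly as large as the decay we want. A bounded radial barrier removes this resonance (Lemma~\ref{ext}).

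Section~2 contains estimates that do not depend on the sign of $\mu$. Theorem~\ref{T1} and Corollary~\ref{C1} are proved in Section~3, and Theorem~\ref{T2} in Section~4.

\section{Preliminaries}
Replacing $\omega$ by $R^2\nu^{-1}\omega(Rx,R^2t/\nu)$, we assume from now on that $\nu=R=1$. Set $\Lambda:=1+|\mu|(\R^2)$. In Sections~2 and 3, the letter $C$ denotes absolute constants, and $M$ denotes quantities of the form $C\Lambda^m$ with absolute $C,m\ge1$. Both may change from line to line; an $M$ with a subscript is fixed once chosen. Tensors carry the Euclidean norm, and $\langle x\rangle:=1+|x|$.

\subsection{Linear equations}
\begin{lemma}\label{loc}
Let $k\in\{0,1\}$, $N\ge1$ and $D:=B(x_0,1)\times(t_0-1/2,t_0]$. Let $z$ be a smooth solution of
$$
\partial_tz-\Delta z+b\cdot\nabla z+cz=F\quad\mbox{in }D,
$$
where $|\nabla^jb|+|\nabla^jc|\le N$ for $j\le k$. Then, with an absolute constant $m$,
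\begin{equation}\label{loc1}
\sum_{j\le k+1}|\nabla^jz(x_0,t_0)|\le CN^m\Big(\|z\|_{L^1(D)}+\sum_{j\le k}\|\nabla^jF\|_{L^8(D)}\Big).
\end{equation}
If $c=0$, then also
\begin{equation}\label{loc2}
|\nabla z(x_0,t_0)|\le C\big(N\|z\|_{L^\infty(D)}+\|F\|_{L^\infty(D)}\big).
\end{equation}
\end{lemma}
\pf Rescale a cylinder of radius $1/(4N)$ to unit size. The coefficients are then bounded by $1$. The local maximum estimate and the interior $W^{2,1}_8$ estimate \cite[Chapter~VII]{L}, with the embedding of $W^{2,1}_8$ into functions with continuous spatial gradient, give \eqref{loc2} and the case $k=0$ of \eqref{loc1}. For $k=1$, differentiate the equation and use the case $k=0$ twice. $\Box$

\begin{lemma}\label{comp}
Let $E$ be the exterior of a disc, and let ${\mathcal L}=\partial_t-\Delta+b\cdot\nabla$ in $E\times[t_1,t_2]$, where $b/\langle x\rangle$ is bounded. Let $Z$ be tensor-valued and $\overline Z\ge0$ scalar, both smooth and bounded. Suppose that
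$$
|{\mathcal L}Z|\le a|Z|+F,\qquad {\mathcal L}\overline Z\ge a\overline Z+F,
$$
with $a\ge0$ bounded. If $|Z|\le\overline Z$ on the parabolic boundary, then $|Z|\le\overline Z$ everywhere.
\end{lemma}
\pf For large $\kappa$, the function $V=e^{\kappa t}(1+|x|^2)$ satisfies ${\mathcal L}V>aV$. For $\eta>0$, the function $W=|Z|-\overline Z-\eta V$ is negative on the parabolic boundary and for large $|x|$. At a first zero of $W$ we would have $Z\ne0$ and ${\mathcal L}W\ge0$. But ${\mathcal L}|Z|\le|{\mathcal L}Z|$ where $Z\neq0$, so ${\mathcal L}W<aW=0$ there. Hence $W<0$, and we let $\eta\to0$. $\Box$

\subsection{Estimates of approximate solutions}
Write $\mu=\Gamma_+\mu_+-\Gamma_-\mu_-$, where $\mu_\pm$ are probability measures on $\overline{B(0,1)}$, $\Gamma_\pm\ge0$ and $\Gamma_++\Gamma_-=\Lambda-1$. If $\mu\ge0$ we take $\mu_-=\mu_+$. Fix a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0<\epsilon<1/2$, let $\omega^\epsilon$ solve \eqref{NS} with the velocity
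$$
u^\epsilon:=\chi(t/\epsilon)\,K*\omega^\epsilon.
$$
Thus $\omega^\epsilon=e^{t\Delta}\mu$ for $t\le\epsilon$, and the usual theory for smooth integrable vorticity, in which the factor $\chi$ plays no role, continues it to a global smooth solution. Let $\theta^\epsilon_\pm>0$ solve
\begin{equation}\label{lin}
\partial_t\theta+u^\epsilon\cdot\nabla\theta=\Delta\theta,\qquad\theta(\cdot,0)=\mu_\pm.
\end{equation}
Then $\omega^\epsilon=\Gamma_+\theta^\epsilon_+-\Gamma_-\theta_-^\epsilon$. Until Proposition~\ref{P1} we drop $\epsilon$, and $\theta$ stands for either of $\theta_\pm$. The quantities $C$ and $M$ do not depend on $\epsilon$.

\begin{lemma}\label{basic}
For $k=0,1,2$ we have
\begin{equation}\label{b1}
\theta\le Ct^{-1},\qquad|\nabla^k\theta|\le Mt^{-1-\frac k2},\qquad|\nabla^ku|\le Mt^{-\frac{1+k}2}.
\end{equation}
There is $M_0$ such that $\theta(\cdot,t)$ has mass at least $1/2$ in $B(0,M_0\sqrt{1+t})$, and outside this disc
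\begin{equation}\label{b2}
|\nabla^k\theta|\le Mt^{-1-\frac k2}e^{-\frac{|x|^2}{32t}},\qquad|\nabla^ku|\le M|x|^{-1-k}.
\end{equation}
\end{lemma}
\pf Since $u$ is divergence free, Nash's argument gives $\theta\le C/t$ (see \cite{CL}). Therefore
$$
\|u\|_{L^\infty}\le C\|\omega\|_{L^1}^{1/2}\|\omega\|_{L^\infty}^{1/2}\le C\Lambda t^{-1/2}.
$$
Rescale the time $t$ to $1$. If $\nabla^ju$ is bounded for $j\le k\le1$, Lemma~\ref{loc} bounds $\nabla^{k+1}\theta_\pm$. The interior gradient estimate for $\Delta u=\chi\nabla^\perp\omega$ then bounds $\nabla^{k+1}u$. This proves \eqref{b1}.

The function $\theta(\cdot,t)$ is the density of
\begin{equation}\label{sde}
X_t=X_0+\int_0^tu(X_s,s)\,ds+\sqrt2\,B_t,
\end{equation}
where $X_0$ has law $\mu_\pm$ and $B$ is a Brownian motion. Since $|X_t-\sqrt2B_t|\le1+C\Lambda\sqrt t$,
$$
\int_{|x|>r}\theta(x,t)\,dx\le e^{-r^2/16t}\qquad\mbox{for }r\ge2(1+C\Lambda\sqrt t).
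$$
Let $M_0$ be a large multiple of $\Lambda$. The assertion on the mass follows. If $|x|\ge M_0\sqrt{1+t}$, the mass of $\theta$ in $B(x,\sqrt t)$ is at most $e^{-|x|^2/32t}$ at all times in $[t/2,t]$. The rescaled Lemma~\ref{loc} gives the first bound in \eqref{b2}.

Let $|x|\ge2M_0\sqrt{1+t}$, and let $\zeta$ be a cut-off function equal to $1$ in $B(x,|x|/4)$ and supported in $B(x,|x|/2)$. The contribution of $(1-\zeta)\omega$ to $\nabla^ku(x)$ is at most $C\Lambda|x|^{-1-k}$. That of $\zeta\omega$ is at most
$$
C|x|\,\|\nabla^k(\zeta\omega)\|_{L^\infty}\le M|x|\,t^{-1-\frac k2}e^{-\frac{|x|^2}{128t}}\le M|x|^{-1-k}.
$$
Doubling $M_0$ completes the proof. $\Box$

\subsection{Estimates of $\nabla\log\theta$}
Set $P:=t\nabla\log\theta+x/2$. We first check, with an $\epsilon$-dependent constant, that $P$ is bounded. The coupling argument is the one used in \cite[Section~2]{MRW}.

\begin{lemma}\label{qual}
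We have $|P|\le1/2$ for $t\le\epsilon$, and $P$ is bounded in $\R^2\times[\epsilon,T]$ for each $T$.
\end{lemma}
\pf The first claim follows from \eqref{heat}. The function $H:=4\pi te^{|x|^2/4t}\theta$ satisfies $P=t\nabla\log H$ and
$$
\partial_tH=\Delta H-\Big(\frac xt+u\Big)\cdot\nabla H+\frac{x\cdot u}{2t}H.
$$
By Lemma~\ref{basic}, on $[\epsilon,T]$ the drift and the potential are globally Lipschitz in $x$, and the potential is bounded. The Feynman--Kac formula with data $H(\cdot,\epsilon)$ defines a solution of at most exponential growth. It equals $H$, by uniqueness of bounded solutions of \eqref{lin}. Two paths in this formula, started at $x$ and $x'$ and driven by the same Brownian motion, stay within distance $C_{\epsilon,T}|x-x'|$ almost surely. As $\log H(\cdot,\epsilon)$ is Lipschitz, the two integrands differ by a factor of at most $\exp(C'_{\epsilon,T}|x-x'|)$. So $\log H(\cdot,t)$ is Lipschitz, uniformly for $t\in[\epsilon,T]$. $\Box$

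\medskip
The next proof follows Hamilton \cite{H}; see \cite{FW} for its use for \eqref{NS}.

\begin{lemma}\label{ham}
$|P(x,t)|\le M(|x|+\sqrt{1+t})$ in $\R^2\times(0,\infty)$.
\end{lemma}
\pf Fix $t_0>0$. For $t\in[t_0/2,t_0]$ we have $\theta\le N/e$ and $|\nabla u|\le L$, where $N=C/t_0$ and $L=M/t_0$. The operator ${\mathcal P}:=\partial_t+u\cdot\nabla-\Delta$ satisfies
$$
{\mathcal P}\Big(\theta\log\frac N\theta\Big)=\frac{|\nabla\theta|^2}\theta,\qquad
{\mathcal P}\frac{|\nabla\theta|^2}\theta\le-2\theta|\nabla^2\log\theta|^2+2L\frac{|\nabla\theta|^2}\theta.
$$
Let $s=t-t_0/2$ and $\varphi=s/(1+2Ls)$, so that $\varphi'+2L\varphi\le1$. Then $\varphi|\nabla\theta|^2/\theta-\theta\log(N/\theta)$ is a subsolution for ${\mathcal P}$. It is bounded by Lemmas~\ref{basic} and \ref{qual}, and it is nonpositive at $s=0$. Hence, at $t=t_0$,
$$
|\nabla\log\theta|\le Mt_0^{-1/2}\,\Theta,\qquad\Theta:=\sqrt{\log(N/\theta)}.
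$$
In particular $|\nabla\Theta|\le Mt_0^{-1/2}$. By Lemma~\ref{basic} there is $x_0$ with $|x_0|\le M_0\sqrt{1+t_0}$ and $\theta(x_0,t_0)\ge1/(M(1+t_0))$. Thus $\Theta(x_0)^2\le M(1+t_0)/t_0$, and so $\Theta(x)\le Mt_0^{-1/2}(|x|+\sqrt{1+t_0})$. The lemma follows. $\Box$

\begin{proposition}\label{P1}
The solution of \eqref{NS} can be written as $\omega=\Gamma_+\theta_+-\Gamma_-\theta_-$, where $\theta_\pm$ are smooth positive probability densities solving $\partial_t\theta+u\cdot\nabla\theta=\Delta\theta$ with $u=K*\omega$. They satisfy \eqref{b1}, \eqref{b2} and
\begin{equation}\label{Pb}
\Big|t\nabla\log\theta_\pm+\frac x2\Big|\le M\sqrt{1+t}\quad\mbox{in }\R^2\times(0,\infty).
\end{equation}
\end{proposition}
\pf We first prove \eqref{Pb} for the approximate solutions. Differentiating \eqref{lin} gives
\begin{equation}\label{Peq}
\big(\partial_t-\Delta+(u-2\nabla\log\theta)\cdot\nabla\big)P_i=-\sum_j(\partial_iu_j)P_j+\frac12\partial_i(x\cdot u).
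\end{equation}
Fix $T\ge1$. By \eqref{b2} there is $M_1$ such that the right side of \eqref{Peq}, as a vector, has norm at most $|P|/T+1/\sqrt T$ for $|x|\ge M_1\sqrt T$ and $t\le T$. By Lemmas~\ref{qual} and \ref{ham}, $|P|\le B:=M\sqrt T$ if $t\le\epsilon$, and also if $|x|\le M_1\sqrt T$ and $t\le T$. Lemma~\ref{qual} allows us to apply Lemma~\ref{comp} with $\overline Z=(B+t/\sqrt T)e^{t/T}$. We obtain $|P|\le M\sqrt T$ for $t\le T$, which is \eqref{Pb}.

By Lemma~\ref{basic} and the equation, a subsequence of $\theta^\epsilon_\pm$ converges as $\epsilon\to0$, together with its spatial gradient, locally uniformly for $t>0$. The tails are uniformly Gaussian, so $u^\epsilon$ converges as well. The limits are probability densities, solve the equations, are therefore smooth, and inherit all the bounds. They are positive by \eqref{Pb}. By \eqref{sde}, ${\rm E}|X_t-X_0|\le C\Lambda\sqrt t$ uniformly in $\epsilon$, so their initial traces are $\mu_\pm$. The uniqueness theorem of \cite{GG} identifies $\Gamma_+\theta_+-\Gamma_-\theta_-$ with $\omega$. $\Box$

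\subsection{Self-similar variables}
From now on $\theta$ is one of the functions in Proposition~\ref{P1}. Let $\xi=x/\sqrt t$, $\tau=\log t$ and $G(\xi)=(4\pi)^{-1}e^{-|\xi|^2/4}$. We define functions of $(\xi,\tau)$ by
\begin{gather*}
v:=\sqrt t\,u,\qquad f:=\tfrac12\,\xi\cdot v,\qquad w:=t\omega-\Gamma G,\qquad g:=w/G,\\
h:=t\theta/G,\qquad\psi:=\log h,\qquad q:=\nabla\psi,\qquad Q:=\nabla^2\psi.
\end{gather*}
Derivatives are now taken in $\xi$. Each of $z=h$, $z=h-1$ and $z=g$ solves
\begin{equation}\label{heq}
\partial_\tau z=\Delta z-\Big(\frac\xi2+v\Big)\cdot\nabla z+fz+\gamma f,
\end{equation}
with $\gamma=0$, $1$ and $\Gamma$, respectively. With ${\mathcal L}:=\partial_\tau-\Delta+(\xi/2+v-2q)\cdot\nabla$ and summation over $j$, we have
\begin{align}
{\mathcal L}q_i&=-\tfrac12q_i-(\partial_iv_j)q_j+\partial_if,\label{qeq}\\
{\mathcal L}Q_{ik}&=-Q_{ik}+2Q_{ij}Q_{jk}-(\partial_iv_j)Q_{jk}-(\partial_kv_j)Q_{ij}-(\partial_i\partial_kv_j)q_j+\partial_i\partial_kf.\label{Qeq}
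\end{align}
By Proposition~\ref{P1} there is $M_2\ge1$ such that, for $\tau\ge-1$ and $k\le2$,
\begin{equation}\label{ss}
|v|+2|q|\le M_2,\qquad|\nabla^kv|\le M_2\langle\xi\rangle^{-1-k},\qquad Gh+|w|\le M_2\langle\xi\rangle^{-5}.
\end{equation}
Since $\int e^\psi G\,d\xi=1$, we also have
\begin{equation}\label{psi}
|\psi(\xi,\tau)|\le C(L+L^2)+L|\xi|,\qquad L:=\|q(\tau)\|_{L^\infty}.
\end{equation}

\begin{lemma}\label{Qloc}
For all $\tau\in\R$,
\begin{equation}\label{rough}
|q|\le M(1+e^{-\tau/2}),\qquad|Q|\le M(1+e^{-\tau}).
\end{equation}
For $\tau\ge0$,
\begin{equation}\label{Qq}
\|Q(\tau)\|_{L^\infty}\le M\sup_{\tau-1\le s\le\tau}\big(\|q(s)\|_{L^\infty}+\|\nabla f(s)\|_{L^\infty}\big).
\end{equation}
\end{lemma}
\pf The bound on $q$ is \eqref{Pb}. By \eqref{b1} and \eqref{b2}, $|v|+|\nabla v|\le M$ and $|\nabla f|\le M(1+e^{-\tau/2})$ for all $\tau$. Fix $(\xi_0,\tau)$, and consider $q(e^{(s-\tau)/2}\xi_0+\eta,s)$ for $|\eta|<1$ and $\tau-1/2<s\le\tau$. It solves \eqref{qeq} with the drift $\xi/2$ replaced by $\eta/2$. Both estimates of $Q$ follow from \eqref{loc2} with $N=M(1+e^{-\tau/2})$. $\Box$

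\medskip
In particular, $h$, $g$ and their first two derivatives grow at most exponentially in $\xi$. This justifies the integrations below. We write $\|\cdot\|_p$ for the norm of $L^p(G\,d\xi)$ and set $\delta(\tau):=\|f(\tau)\|_{L^\infty}$. We use Gross's inequality \cite{G} in the form
\begin{equation}\label{LSI}
{\rm Ent}(z^2):=\int z^2\log\frac{z^2}{\|z\|_2^2}\,G\,d\xi\le4\|\nabla z\|_2^2.
\end{equation}
Since $\xi\cdot(K*G)=0$ and $y\cdot K(y)=0$,
\begin{equation}\label{fK}
f(\xi)=\frac12\int K(\xi-\eta)\cdot\eta\;w(\eta)\,d\eta.
\end{equation}
Moreover,
\begin{equation}\label{canc}
\int fG\,d\xi=0,\qquad\int fw\,d\xi=0.
\end{equation}
The first identity holds because $fG=-{\rm div}(vG)$. The second follows from \eqref{fK} by exchanging $\xi$ and $\eta$; this cancellation also underlies \cite{GW}.

\begin{lemma}\label{energy}
The following hold for $\tau\ge0$.
\begin{itemize}
\item[{\rm(1)}] $\delta\le M\|w\|_{L^1}^{1/4}$.
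\item[{\rm(2)}] $\frac d{d\tau}\|g\|_2\le(-1+\frac\delta2)\|g\|_2$ and $\frac d{d\tau}\|h-1\|_2\le(-\frac12+\frac\delta2)\|h-1\|_2+\delta$.
\item[{\rm(3)}] Let $z=h$ and $p_0>1$, or $z=h-1$ and $p_0\ge2$. If $0\le\sigma\le\tau$ and $1\le p\le1+(p_0-1)e^{\tau-\sigma}$, then
$$
\|z(\tau)\|_p\le\exp\Big(\int_\sigma^\tau\delta\Big)\Big(\|z(\sigma)\|_{p_0}+\gamma\int_\sigma^\tau\delta\Big).
$$
\end{itemize}
\end{lemma}
\pf By \eqref{fK}, $\delta\le C\|\eta w\|_{L^1}^{1/2}\|\eta w\|_{L^\infty}^{1/2}$. Since $\|\eta w\|_{L^1}^2\le\|w\|_{L^1}\||\eta|^2w\|_{L^1}$, assertion (1) follows from \eqref{ss}.

From \eqref{heq} and ${\rm div}(vG)=-fG$ we get, for the functions $\Psi$ used below,
\begin{equation}\label{ident}
\frac d{d\tau}\int\Psi(z)G=-\int\Psi''(z)|\nabla z|^2G+\int f\big(z\Psi'(z)-\Psi(z)+\gamma\Psi'(z)\big)G.
\end{equation}
Take $\Psi(z)=z^2/2$. The operator $-\Delta+\frac\xi2\cdot\nabla$ on $L^2(G\,d\xi)$ has the Hermite polynomials of degree $n$ as eigenfunctions, with eigenvalue $n/2$. By \eqref{center} and the conservation laws, $g$ is orthogonal to $1,\xi_1,\xi_2$, so $\|\nabla g\|_2^2\ge\|g\|_2^2$. Also $\int fgG=0$ by \eqref{canc}. This gives the first inequality in (2). The second follows in the same way, as $h-1$ is orthogonal to $1$.

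Finally, let $p(\tau)=1+(p_0-1)e^{\tau-\sigma}$ and $N=\|z\|_{p(\tau)}$. Then $p'=p-1$, and \eqref{ident} gives
$$
N^{p-1}N'=\frac{p-1}{p^2}\Big({\rm Ent}(|z|^p)-4\big\|\nabla|z|^{\frac p2}\big\|_2^2\Big)+\frac{p-1}p\int f|z|^pG+\gamma\int f|z|^{p-2}zG.
$$
By \eqref{LSI}, $N'\le\delta N+\gamma\delta$, and (3) follows. $\Box$

\begin{lemma}\label{fdec}
Assume that $\|g(\tau)\|_2\le Be^{-\tau}$ for $\tau\ge\tau_0$, where $\tau_0\ge0$. Then
$$
|\nabla^kf|\le MBe^{-\tau}\langle\xi\rangle^{-1}\qquad\mbox{for }k\le2,\ \tau\ge\tau_0+2.
$$
\end{lemma}
\pf The function $w$ solves
$$
\partial_\tau w=\Delta w+\Big(\frac\xi2-v\Big)\cdot\nabla w+w+\Gamma fG.
$$
By the Cauchy--Schwarz inequality, $\|w\|_{L^1(B(\xi,1))}\le Ce^{-|\xi|^2/16}\|g\|_2$. By \eqref{fK} and the Hardy--Littlewood--Sobolev inequality, $\|f\|_{L^8}\le C\|\eta w\|_{L^{8/5}}\le C\|g\|_2$. We apply \eqref{loc1} with $k=0$ and $N=M\langle\xi\rangle$. The Gaussian factors absorb the powers of $\langle\xi\rangle$, so
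$$
|w|+|\nabla w|\le MBe^{-\tau}\langle\xi\rangle^{-4}\qquad\mbox{for }\tau\ge\tau_0+1.
$$
Then $\|\nabla f\|_{L^8}\le MBe^{-\tau}$, and \eqref{loc1} with $k=1$ gives the same pointwise bound for $\nabla^2w$ when $\tau\ge\tau_0+2$. In \eqref{fK} we let the derivatives fall on $\eta w$, and use $\int|\xi-\eta|^{-1}\langle\eta\rangle^{-3}d\eta\le C\langle\xi\rangle^{-1}$. $\Box$

\medskip
We now fix
$$
\rho:=12M_2,\qquad E:=\{|\xi|\ge\rho\},\qquad r:=|\xi|.
$$
By \eqref{ss}, $2|\nabla v|\le1/r$ in $E$ for $\tau\ge0$.

\begin{lemma}\label{ext}
Let $\tau_*\ge0$.
\begin{itemize}
\item[{\rm(1)}] Let $Z$ be smooth and bounded in $E\times[\tau_*,\tau^*]$, with $|Z|\le B$ on the parabolic boundary. Assume that
$$
|{\mathcal L}Z|\le\Big(\frac1r+a(\tau)\Big)|Z|+\frac Br,
$$
where $a\ge0$ is continuous and $\int_{\tau_*}^{\tau^*}a\le1$. Then $|Z|\le6B$.
\item[{\rm(2)}] Assume that, for $\tau\ge\tau_*$, we have $|q|\le Be^{-\tau/2}$ in $\{r\le\rho\}$ and $|\nabla f|\le Be^{-\tau/2}\langle\xi\rangle^{-1}$ in $\R^2$. Then
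$$
|q|+|Q|\le M(B+e^{\tau_*/2})e^{-\tau/2}\quad\mbox{in }\R^2\times[\tau_*+1,\infty).
$$
\end{itemize}
\end{lemma}
\pf The function $\Phi:=2-\rho/r$ takes values in $[1,2]$ on $E$. By \eqref{ss},
$$
{\mathcal L}\Phi\ge\frac\rho{r^3}+\Big(\frac r2-M_2\Big)\frac\rho{r^2}\ge\frac\rho{4r}\ge\frac{\Phi+1}r.
$$
Lemma~\ref{comp} with $\overline Z=B\Phi\exp\int_{\tau_*}^\tau a$ gives $|Z|\le2eB\le6B$, which proves (1).

For (2), let $Z=e^{\tau/2}q$. By \eqref{qeq}, $|{\mathcal L}Z|\le|Z|/r+B/r$ in $E$. On the parabolic boundary, $|Z|\le B+M_2e^{\tau_*/2}$. Assertion (1) bounds $q$, and \eqref{Qq} then bounds $Q$. $\Box$

\section{Eventual log-concavity in ${\mathcal M}_+$}
Let $\mu\in{\mathcal M}_+$. Then $\omega=\Gamma\theta$ and $g=\Gamma(h-1)$. We begin with the region $r\le\rho$, where we must keep all constants polynomial in $\Lambda$.

\begin{proposition}\label{P2}
There is $\tau_*\ge0$ with $e^{\tau_*}\le M$ such that, for $\tau\ge\tau_*$,
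\begin{alignat}{2}
|\nabla^kf|&\le Me^{-\tau}\langle\xi\rangle^{-1}&\quad&\mbox{in }\R^2,\quad k\le2,\label{f}\\
|\psi|+|q|+|Q|&\le Me^{-\tau}&&\mbox{in }\{r\le\rho\}.\label{core}
\end{alignat}
\end{proposition}
\pf
\step1 We show that $\delta$ is integrable, using the entropy of \cite{GW,GR}. Let ${\mathcal H}:=\int h\log h\;G\,d\xi$. By \eqref{ss} and \eqref{psi}, ${\mathcal H}(0)\le M$. By \eqref{canc}, $\int fhG=0$. Hence \eqref{ident} and \eqref{LSI} give
$$
{\mathcal H}'=-\int\frac{|\nabla h|^2}hG\le-{\mathcal H}.
$$
Pinsker's inequality yields $\|w\|_{L^1}\le\Gamma\sqrt{2{\mathcal H}}\le Me^{-\tau/2}$. By Lemma~\ref{energy}~(1), $\delta\le Me^{-\tau/8}$. So there is $\tau_1\ge0$ such that
\begin{equation}\label{tau1}
e^{\tau_1}\le M,\qquad\int_{\tau_1}^\infty\delta\,d\tau\le1.
\end{equation}

\step2 We prove \eqref{f}. By \eqref{ss} and \eqref{psi}, $\|h(\tau_1)\|_2\le e^{M_3}$ for some $M_3\ge1$. Also $\|h(\tau_1)\|_1=1$. With $p_0=1+1/M_3$, H\"older's inequality gives
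$$
\|h(\tau_1)\|_{p_0}\le\|h(\tau_1)\|_2^{2(p_0-1)/p_0}\le e^2.
$$
Set $\tau_2:=\tau_1+\log M_3$, so that $e^{\tau_2}\le M$. By Lemma~\ref{energy}~(3) and \eqref{tau1}, $\|h(\tau_2)\|_2\le e^3$. Since $g=\Gamma(h-1)$, the first inequality in Lemma~\ref{energy}~(2) now gives
\begin{equation}\label{L2}
\|h(\tau)-1\|_2\le Ce^{\tau_2-\tau}\le Me^{-\tau}\qquad\mbox{for }\tau\ge\tau_2.
\end{equation}
By Lemma~\ref{fdec}, \eqref{f} holds for $\tau\ge\tau_2+2$.

\step3 We prove \eqref{core}. Let $p:=(\rho+1)^2\le M$ and $\tau\ge\tau_2+2+\log p$. Apply Lemma~\ref{energy}~(3) with $z=h-1$, $p_0=2$ and $\sigma=\tau-\log p$. By \eqref{f}, \eqref{tau1} and \eqref{L2},
$$
\|h(\tau)-1\|_p\le Mp\,e^{-\tau}\le Me^{-\tau}.
$$
The choice of $p$ ensures that $G^{-1/p}\le C$ in $B(0,\rho+1)$. Hence $\|h-1\|_{L^1(B(\xi,1))}\le Me^{-\tau}$ for $|\xi|\le\rho$. In $B(0,\rho+1)$ the coefficients of \eqref{heq} and their gradients are bounded by $M$. By \eqref{f} and \eqref{loc1} with $k=1$,
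$$
|h-1|+|\nabla h|+|\nabla^2h|\le Me^{-\tau}\qquad\mbox{for }r\le\rho,\ \tau\ge\tau_2+3+\log p.
$$
Choose $\tau_*\ge\tau_2+3+\log p$, with $e^{\tau_*}\le M$, so that the right side is at most $1/2$ for $\tau\ge\tau_*$. Then \eqref{core} follows. $\Box$

\medskip\noindent
{\bf Proof of Theorem~\ref{T1}.}
\step1 By Proposition~\ref{P2} and Lemma~\ref{ext}~(2),
\begin{equation}\label{half}
|q|+|Q|\le Me^{-\tau/2}\quad\mbox{in }\R^2\times[\tau_*+1,\infty).
\end{equation}
We increase $\tau_*$, keeping $e^{\tau_*}\le M$, so that \eqref{half} holds for $\tau\ge\tau_*$ and $a(\tau):=2\|Q(\tau)\|_{L^\infty}$ is at most a continuous function with integral at most $1$ over $[\tau_*,\infty)$. We denote this majorant again by $a$.

\step2 We improve the rate for $Q$. Fix $\tau^*>\tau_*$, and set
$$
Z:=e^\tau Q,\qquad S:=\sup_{E\times[\tau_*,\tau^*]}|Z|<\infty.
$$
By \eqref{core} and \eqref{rough}, $|Z|\le M$ on the parabolic boundary. Integrating $Q$ along rays from the circle $r=\rho$ and using \eqref{core}, we get $e^\tau|q|\le M+rS$ in $E$. Hence \eqref{Qeq}, \eqref{ss} and \eqref{f} give
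$$
|{\mathcal L}Z|\le\Big(a+\frac1r\Big)|Z|+\frac{M_2}{r^3}(M+rS)+\frac Mr
\le\Big(a+\frac1r\Big)|Z|+\frac1r\Big(M+\frac S{12}\Big),
$$
where we used $M_2/r\le1/12$. Lemma~\ref{ext}~(1) yields $S\le6M+S/2$, and so $S\le M$. As $\tau^*$ is arbitrary, this and \eqref{core} give $|Q|\le Me^{-\tau}$ in $\R^2\times[\tau_*,\infty)$.

\step3 For $\tau\le\tau_*$ we use \eqref{rough} and $e^{\tau_*}\le M$. Altogether,
\begin{equation}\label{final}
|q|\le Me^{-\tau/2},\qquad|Q|\le Me^{-\tau}\qquad\mbox{in }\R^2\times\R.
\end{equation}
Since
$$
\nabla_x\log\omega+\frac x{2t}=\frac q{\sqrt t},\qquad\nabla_x^2\log\omega+\frac I{2t}=\frac Qt,
$$
we obtain \eqref{E1} and \eqref{E2}. Finally, $|\psi(0,\tau)|\le Me^{-\tau}$. This follows from \eqref{core} if $\tau\ge\tau_*$, and from \eqref{psi} and \eqref{final} if $\tau\le\tau_*$. Since $\psi=\log(\omega/\Omega)$, integrating \eqref{E1} from the origin gives \eqref{E0}. $\Box$

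\medskip\noindent
{\bf Proof of Corollary~\ref{C1}.}
We may assume that $A\ge e^{\tau_*}$. For $t\ge4A$, \eqref{E2} gives $\nabla_x^2\log\omega\le-I/(4t)$. This implies the statements on the critical point and the level curves. It also gives
$$
|x(t)|\le4t\,|\nabla_x\log\omega(0,t)|=4\sqrt t\,|q(0,\tau)|\le M/\sqrt t
$$
by \eqref{core}. Enlarging $A$, we obtain (1).

For (2), set $V:=\log(a/\omega(\cdot,t))\ge0$ and $\varepsilon:=2A/t\le\beta-1/2$. By \eqref{E2},
$$
\frac{1-\varepsilon}{2t}I\le\nabla^2V\le\frac{1+\varepsilon}{2t}I.
$$
The upper bound and $V\ge0$ imply $|\nabla V|^2\le(1+\varepsilon)V/t$. Therefore
$$
V\nabla^2V\ge\frac{1-\varepsilon}{2(1+\varepsilon)}\nabla V\otimes\nabla V\ge(1-\beta)\nabla V\otimes\nabla V.
$$
If $a>\max\omega$, this says that $V^\beta$ is convex. The case $a=\max\omega$ follows by taking a limit. $\Box$

\section{Eventual log-concavity in ${\mathcal M}$}
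Let $\mu\in{\mathcal M}$. In this section $C$ may depend on $\mu$. We write $h_\pm$, $\psi_\pm$, $q_\pm$, $Q_\pm$ for the quantities associated with $\theta_\pm$.

\medskip\noindent
{\bf Proof of Theorem~\ref{T2}.}
\step1 By \eqref{GW}, $\|w\|_{L^1}\to0$. So $\delta\to0$ by Lemma~\ref{energy}~(1), and Lemma~\ref{energy}~(2) gives $\|g\|_2\le Ce^{-\tau/2}$ for $\tau\ge0$. Since $\|w\|_{L^1}\le\|g\|_2$, Lemma~\ref{energy}~(1) shows that $\delta$ is integrable on $[0,\infty)$. A second use of Lemma~\ref{energy}~(2) yields $\|g\|_2\le Ce^{-\tau}$. By Lemma~\ref{fdec},
$$
|\nabla^kf|\le Ce^{-\tau}\langle\xi\rangle^{-1}\qquad\mbox{for }k\le2,\ \tau\ge2.
$$

\step2 The second inequality in Lemma~\ref{energy}~(2) now gives $\|h_\pm-1\|_2\le Ce^{-\tau/2}$. By \eqref{heq} and \eqref{loc1}, $|h_\pm-1|+|\nabla h_\pm|\le Ce^{-\tau/2}$ for $r\le\rho$ and $\tau\ge3$. Thus $|q_\pm|\le Ce^{-\tau/2}$ there for large $\tau$. By Lemma~\ref{ext}~(2) and \eqref{psi}, for large $t$,
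\begin{equation}\label{pm}
|q_\pm|+|Q_\pm|\le\frac C{\sqrt t},\qquad|\psi_\pm|\le C\Big(\frac1{\sqrt t}+\frac{|x|}t\Big)\qquad\mbox{in }\R^2.
\end{equation}

\step3 We have $t\omega=GH$, where $H:=\Gamma_+e^{\psi_+}-\Gamma_-e^{\psi_-}$ and $\Gamma_+-\Gamma_-=\Gamma>0$. Choose $c>0$ small and then $T$ large. By \eqref{pm},
$$
H\ge\frac\Gamma2,\qquad|\nabla_\xi H|+|\nabla_\xi^2H|\le\frac C{\sqrt t}\qquad\mbox{for }|x|\le ct,\ t\ge T.
$$
In this region $\omega>0$, and after increasing $T$,
$$
\nabla_x^2\log\omega=-\frac I{2t}+\frac1t\nabla_\xi^2\log H\le-\frac I{4t}.
$$
For $|x|\ge ct$ and large $t$, \eqref{pm} gives
$$
|\omega|\le\frac Ct\exp\Big(-\frac{|x|^2}{4t}+\frac{C|x|}t\Big)\le\frac Ct\,e^{-\frac{|x|^2}{8t}}\le\frac Ct\,e^{-c^2t/8}.
$$
Undoing the scaling and increasing $T$ to absorb the prefactor, we obtain the stated bounds. If $\lambda\ge e^{-c^2t/8\nu}$, the set $\{\omega>\lambda\}$ lies in the disc $|x|\le ct$, where $\omega$ is log-concave. Hence it is convex. $\Box$

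\end{document}
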